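\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Irregular subgraphs of regular multigraphs\\ via nested adjustments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $m(H,k)$ for the number of vertices that have degree $k$ in $H$. Alon and Wei conjectured that every $d$-regular graph on $n$ vertices has a spanning subgraph $H$ in which each $m(H,k)$, $0\le k\le d$, is within $2$ of $\frac{n}{d+1}$. Ma and Xie proved this with $2d^2$ in place of $2$, also for multigraphs.

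We lower their bound to $2d+2$ for all regular multigraphs. We also show that the sum of all $d+1$ deviations can be made $O(d\log d)$, which is optimal up to the logarithm. For fixed $d$, both subgraphs can be found in linear time. When $n\ge 10^4d^9$ we prove the conjectured bound $2$ for multigraphs, where it is best possible. Finally, we show that a stronger conjecture of Ma and Xie is true in this range but false in general.
\end{abstract}

\section{Introduction}
Multigraphs in this paper may have parallel edges but have no loops, and a graph is a multigraph without parallel edges. We write $K_2^d$ for two vertices joined by $d$ edges, and $m(H,k)$ for the number of vertices whose degree in $H$ is $k$.

A spanning subgraph of a $d$-regular multigraph can use only the degrees $0,1,\dots,d$. Alon and Wei \cite{AW} predicted that, for graphs, these can always be used almost equally often.

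\begin{conjecture}[Alon--Wei \cite{AW}]\label{conj}
If $G$ is a $d$-regular graph with $n$ vertices, then some spanning subgraph $H$ of $G$ has $\left|m(H,k)-\frac{n}{d+1}\right|\le 2$ for every $0\le k\le d$.
\end{conjecture}

Much of the work on this conjecture uses the random subgraph of Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}. There the vertices receive independent uniform labels from $[0,1]$, and an edge is kept if its two labels sum to at least $1$. The degree counts of this subgraph were studied in \cite{AW,FLP,HHW}. Montgomery, Pokrovskiy and Sudakov \cite{MPS} proved the asymptotic form $m(H,k)=(1+o(1))\frac n{d+1}$ of the conjecture for all $d=o(n)$. Cao, Tang and Wu \cite{CTW} proved the conjecture itself for $d\le n^{1/12-\eps}$ and large $n$. In that range they realize every sequence of degree counts that is within $1$ of uniform and has the right sum and parity. All of these results concern graphs. In a multigraph the random subgraph keeps or discards parallel edges together, and its degrees are no longer uniformly distributed.

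Ma and Xie \cite{MX} introduced a deterministic method that does apply to multigraphs. For every $d$-regular multigraph on $n$ vertices it produces, in time $O_d(n^{d+1})$, a spanning subgraph with all deviations at most $2d^2$. They also settled the case $d=3$, as did Lu\v zar, Przyby\l o and Sot\'ak \cite{LPS} for graphs. We know of no later improvement of the bound $2d^2$ for multigraphs. Our first result makes it linear in $d$, and shows that the average deviation can be made logarithmic.

\begin{theorem}\label{thm1}
Let $d\ge1$ and let $G$ be a $d$-regular multigraph with $n$ vertices.
\begin{itemize}
\item[(i)] $G$ has a spanning subgraph $H$ with
\[\left|m(H,k)-\frac n{d+1}\right|<2d+2\quad\text{for every }0\le k\le d.\]
\item[(ii)] $G$ has a spanning subgraph $H'$ with
\[\sum_{k=0}^d\left|m(H',k)-\frac n{d+1}\right|\le 6d\log_2d+7d.\]
\end{itemize}
Both subgraphs can be found deterministically in time $O_d(n)$.
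\end{theorem}

For the sum in (ii), the theorem of Ma and Xie gives $O(d^3)$. The new bound is optimal up to the logarithm. Indeed, for odd $d$ take $\frac{d+1}2$ disjoint copies of $K_2^d$. All degree counts are then even while $\frac n{d+1}=1$, so the sum is at least $d+1$.

Our second result reaches the conjectured constant once $n$ is polynomially large in $d$.

\begin{theorem}\label{thm2}
Let $d\ge1$ and let $G$ be a $d$-regular multigraph with $n\ge10^4d^9$ vertices.
\begin{itemize}
\item[(i)] $G$ has a spanning subgraph $H$ with $\left|m(H,k)-\frac n{d+1}\right|<2$ for every $0\le k\le d$.
\item[(ii)] Suppose that no component of $G$ is $K_2^d$. Let $q_0,\dots,q_d$ be integers such that $\sum_kq_k=n$, $\sum_kkq_k$ is even, and $\left|q_k-\frac n{d+1}\right|\le d^2$ for all $k$. Then $G$ has a spanning subgraph $H$ with $m(H,k)=q_k$ for all $k$.
\end{itemize}
\end{theorem}

This extends the theorem of Cao, Tang and Wu to multigraphs, and raises the exponent in their range from $\frac1{12}-\eps$ to $\frac19$. The constant in (i) cannot be lowered: if $G$ consists of copies of $K_2^d$ and $n\equiv2\pmod{2d+2}$, then some deviation is at least $2-\frac2{d+1}$. We do not obtain a constant bound for all $n$ and $d$; see Section~\ref{sec:remarks}.

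We build on two ideas from \cite{MX}. The first is to track the cumulative degree counts. The second is a double count which finds a star whose edges can be profitably added or deleted. In \cite{MX} such a star is switched all at once. This can shift a single count by about $d$, and costs a factor $d$ in the bound. We instead switch its edges one at a time, each at a moment when the affected count has a unit to spare. That unit is supplied by a recursive call involving fewer counts, in the spirit of Haxell's alternating tree argument \cite{Hax}. When the spare units run out, the remaining error is carried by the centres of at most $d$ unfinished stars. For Theorem~\ref{thm2} we reserve in advance edges that can correct this error.

Section~\ref{sec:prelim} sets up the notation. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:general} and~\ref{sec:large}. Section~\ref{sec:remarks} discusses the conjecture of Ma and Xie and what remains open.

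\section{Configurations and adjustments}\label{sec:prelim}
The proof of Theorem~\ref{thm2} needs several degree distributions to be balanced at once, so we allow several classes of vertices. For Theorem~\ref{thm1} one class is enough.

\subsection{Levels and gates}
Let $G$ be a multigraph of maximum degree at most $d$ whose vertices are partitioned into \emph{classes}. Each class $C$ comes with integers $d_C$, $\mu_C$ and $c_C$, where $0\le d_C\le d$.

\begin{definition}
A \emph{configuration} $(H,W,g)$ consists of a spanning subgraph $H$, a set $W$ of \emph{marked} vertices, and a \emph{level} $g(v)\in\{0,\dots,d_C\}$ for each class $C$ and each $v\in C$. Every unmarked $v\in C$ must satisfy $d_G(v)=d_C$ and $g(v)=d_H(v)$.
\end{definition}

Thus a marked vertex may be counted at a level other than its degree. For $0\le j\le d_C+1$ put
\[b(C,j)=|\{v\in C: g(v)<j\}|-j\mu_C-c_C .\]
This is an integer version of the irregularity vector of \cite{MX}. For $0\le k\le d_C$ we have
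\begin{equation}\label{eq:level}
|\{v\in C:g(v)=k\}|=\mu_C+b(C,k+1)-b(C,k).
\end{equation}
The pairs $t=(C,j)$ with $1\le j\le d_C$ are called \emph{gates}, and we picture $(C,j)$ as lying between levels $j-1$ and $j$. Let $N=\sum_Cd_C$ be the number of gates.

The \emph{end values} $b(C,0)$ and $b(C,d_C+1)$ do not depend on the configuration. An integer $\alpha\ge1$ is \emph{admissible} if every end value has absolute value at most $\alpha$. For such $\alpha$ define
\[\Phi=\sum_t\max\{|b(t)|-\alpha,\,0\}\qquad\text{and}\qquad\Psi=\sum_t|b(t)|,\]
where $t$ runs over all gates.

\subsection{Steps and switches}
A \emph{step} of $v$ in direction $\eps\in\{+1,-1\}$ replaces $g(v)$ by $g(v)+\eps$. It crosses one gate $t$, changes $b(t)$ by $-\eps$, and leaves all other values of $b$ alone. So it changes each of $\Phi$ and $\Psi$ by at most one. Steps arise in three ways.
\begin{itemize}
\item An edge has \emph{direction} $+1$ if it is outside $H$, and $-1$ if it is in $H$. To \emph{switch} it is to add it to $H$ or delete it from $H$, respectively. Each unmarked end then steps in this direction, while a marked end keeps its level.
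\item A marked vertex may step with no change to $H$.
\item A marked vertex $v\in C$ with $d_G(v)=d_C$ may be \emph{released}. It makes $|d_H(v)-g(v)|$ steps to the level $d_H(v)$ and becomes unmarked.
\end{itemize}

\section{General regular multigraphs: Theorem~\ref{thm1}}\label{sec:general}
Both theorems rest on the following lemma, which is proved in Subsections~\ref{sub:star} and~\ref{sub:nest}.

\begin{lemma}\label{lem:key}
Let $\alpha$ be admissible. From any configuration one can reach a configuration in which all marked vertices are still marked and one of the following holds.
\begin{itemize}
\item[(A)] There are no new marks, $\Phi$ has decreased, and $\Psi$ has not increased.
\item[(B)] There is one new mark, $\Phi$ has not increased, and $\Psi$ has decreased by at least $\alpha$. This outcome occurs only if $2\alpha<d$.
\item[(C)] There are at most $N$ new marks, and $\Phi=0$.
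\end{itemize}
\end{lemma}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] Let $\alpha$ be admissible. Any configuration can be turned into one with $\Phi=0$ using at most $N+\Psi/\alpha$ new marks, where $\Psi$ is the starting value. If $2\alpha\ge d$, then $N$ new marks suffice.
\item[(2)] Suppose that for each class $C$ all its vertices have degree $d_C$. Write $|C|=(d_C+1)\mu_C+\rho_C$ with $0\le\rho_C\le d_C$, and let $c_C=\lfloor\rho_C/2\rfloor$. Then some configuration has at most $N$ marks and $|b(C,j)|\le\lceil d/2\rceil$ for all $C$ and all $0\le j\le d_C+1$.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:key} until (C) occurs. Outcomes (A) and (B) decrease $\Phi+\Psi$, and (B) occurs at most $\Psi/\alpha$ times. In (2) the end values are $-\lfloor\rho_C/2\rfloor$ and $\lceil\rho_C/2\rceil$, so $\alpha=\lceil d/2\rceil$ is admissible. Apply (1) to a configuration without marks.
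\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, assuming Lemma~\ref{lem:key}]
We use a single class $C$ with $d_C=d$, so $N=d$.

For (i), take the configuration from Corollary~\ref{cor}(2). By \eqref{eq:level}, the number of vertices at level $k$ is within $2\lceil d/2\rceil\le d+1$ of $\lfloor\frac n{d+1}\rfloor$. It is also within $d$ of $m(H,k)$, since at most $d$ vertices are marked. This proves (i).

For (ii), add $z\le d$ isolated marked vertices to the class so that $n+z=(d+1)\mu_C$ for an integer $\mu_C$, and put $c_C=0$. Both end values vanish, so every $\alpha\ge1$ is admissible. Let $a\ge0$ be the least integer with $2^{a+1}\ge d$, so that $a\le\log_2d$. Apply Corollary~\ref{cor}(1) with $\alpha=2^a,2^{a-1},\dots,1$ in turn. The first application adds at most $d$ marks. Each later one starts with $\Psi\le2\alpha d$, and so adds at most $3d$ marks.

We end with a configuration $(H',W,g)$ in which $|W|\le2d+3d\log_2d$ and $|b(t)|\le1$ at every gate. Discard the added vertices. By \eqref{eq:level},
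\[\sum_{k=0}^d\left|m(H',k)-\frac n{d+1}\right|\le2|W|+2d+z\le6d\log_2d+7d .\]
The running time is checked at the end of this section.
\end{proof}

\subsection{Finding a star}\label{sub:star}
For the rest of the section, fix $\alpha$ and the initial configuration of Lemma~\ref{lem:key}. Let $Y_0$ be the set of gates at which initially $|b(t)|\ge\alpha$, and for $t\in Y_0$ let $\sigma(t)$ be the initial sign of $b(t)$. A step across $t\in Y_0$ is \emph{good} if its direction is $\sigma(t)$, and \emph{bad} otherwise. Steps across other gates are neither good nor bad.

Call a configuration \emph{full} if $\sigma(t)b(t)\ge\alpha$ on $Y_0$ and $b$ has its initial values outside $Y_0$. In a full configuration we say that $t\in Y_0$ holds $|b(t)|-\alpha$ \emph{tokens}. Then $\Phi$ is the number of tokens, and $\Psi-\Phi$ is the same for all full configurations. We use the following two facts about a step made from a full configuration.
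\begin{itemize}
\item[(F1)] A bad step adds a token. A good step across a gate holding a token removes one. In both cases the configuration stays full.
\item[(F2)] A step that is not bad does not increase $\Phi$, and increases $\Psi$ by at most one.
\end{itemize}

\begin{definition}
A \emph{frame} for a full configuration is a pair $(Y,P)$, where $Y\subseteq Y_0$ and $P$ is a set of unmarked vertices. Each $u\in P$ is assigned a gate of $Y_0\setminus Y$ across which its next step would be good, and no gate is assigned to more than $2\alpha$ vertices. The vertices of $W\cup P$ are \emph{locked}, and all others are \emph{free}. A gate $t\in Y_0$ is an \emph{outlet} if
\begin{itemize}
\item[(a)] $t\notin Y$, or
\item[(b)] some marked vertex can make a good step across $t$, or
\item[(c)] some free vertex can make a good step across $t$ by switching an edge whose other end is locked.
\end{itemize}
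\end{definition}

Given a frame, let $r^\eps(v)$ be the largest number of consecutive steps in direction $\eps$, starting from level $g(v)$, that are all good and all cross gates of $Y$. Define $s^\eps(v)$ in the same way with bad steps. The next lemma is the double count of \cite[Section~3.1]{MX}, adapted to the presence of locked vertices.

\begin{lemma}\label{lem:star}
Let $(Y,P)$ be a frame for a full configuration. Suppose that $\Phi>0$, that all tokens lie on $Y$, and that no gate of $Y$ is an outlet. Then there are a free vertex $v$, a direction $\eps$, and $s^\eps(v)+1$ edges of direction $\eps$ joining $v$ to free vertices, such that each $u\ne v$ lies on at most $r^\eps(u)$ of these edges.
\end{lemma}

\begin{proof}
Split $Y$ into maximal \emph{runs} $I=\{(C,p+1),\dots,(C,q)\}$ of consecutive gates with a common sign $\sigma$. Consider a vertex of $C$ at a level $k$ with $p\le k\le q$. If $\sigma=+1$, it has $r^+=q-k$ and $s^-=k-p$. If $\sigma=-1$, it has $r^-=k-p$ and $s^+=q-k$. Every nonzero value of $r^\eps$ or $s^\eps$ arises in this way from exactly one run. Hence
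\[\sum_{v,\eps}\big(r^\eps(v)-s^\eps(v)\big)=\sum_IM(I),\]
where, by \eqref{eq:level} and with $b_j=b(C,j)$,
\begin{align}
M(I)&=\sigma\sum_{k=p}^q(p+q-2k)(\mu_C+b_{k+1}-b_k)\notag\\
&=2\sum_{t\in I}\big(|b(t)|-\alpha\big)+|I|(\alpha-\sigma b_p)+|I|(\alpha-\sigma b_{q+1}).\label{eq:M}
\end{align}
Each of $b_p$ and $b_{q+1}$ is an end value, or belongs to a gate without tokens, or belongs to a gate of sign $-\sigma$. So the last two terms of \eqref{eq:M} are nonnegative.

We now remove the locked vertices from the sum of the $r^\eps$. A marked vertex has $r^+=r^-=0$, as $Y$ contains no outlet. Suppose that $u\in P$ can make a good step across a gate of the run $I$. The gate assigned to $u$ is outside $Y$, so it lies on the other side of the level of $u$ and has sign $-\sigma$. It is therefore $(C,p)$ if $\sigma=+1$, and $(C,q+1)$ if $\sigma=-1$. There are at most $2\alpha$ such vertices $u$, each with $r^\sigma(u)=|I|$. If there is at least one, then the corresponding term of \eqref{eq:M} is at least $2\alpha|I|$, which covers their total contribution. It follows that
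\begin{equation}\label{eq:count}
\sum_{u\text{ free},\,\eps}r^\eps(u)\ \ge\ 2\Phi+\sum_{v,\eps}s^\eps(v)\ >\ \sum_{v\text{ free},\,\eps}s^\eps(v).
\end{equation}

A free vertex $u\in C$ has $d_G(u)=d_C$ and $0\le d_H(u)+\eps r^\eps(u)\le d_C$. So it lies on at least $r^\eps(u)$ edges of direction $\eps$, and we let it choose exactly $r^\eps(u)$ of them. Their other ends are free, as $Y$ contains no outlet. By \eqref{eq:count}, for some free $v$ and some $\eps$, more than $s^\eps(v)$ edges of direction $\eps$ at $v$ were chosen by their other ends. Take $s^\eps(v)+1$ of these.
\end{proof}

\subsection{Switching a star one edge at a time}\label{sub:nest}
We prove Lemma~\ref{lem:key} in the following form, which is suited to induction. Outcomes are measured against the configuration from which the lemma is applied.

\begin{lemma}\label{lem:nest}
Let $(Y,P)$ be a frame for a full configuration. Without changing the level or the marking of a locked vertex, and without switching an edge at a locked vertex, one can reach outcome (A) or (B) of Lemma~\ref{lem:key}, or one of the following.
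\begin{itemize}
\item[(C$'$)] There are at most $|Y|$ new marks, and $\Phi=0$.
\item[(D)] The configuration is full, there are no new marks, $\Phi$ is unchanged, and some outlet holds a token.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|Y|$. If $\Phi=0$, or if an outlet already holds a token, there is nothing to do. This covers the case $Y=\emptyset$. So assume that there are tokens and that all of them lie on $Y$.

\medskip\noindent\textbf{Case 1. Some $t\in Y$ is an outlet.}
If $t$ is of type (b), apply the induction hypothesis to $(Y\setminus\{t\},P)$. Marked vertices do not move, so $t$ remains an outlet of $(Y,P)$. Hence each outcome for the smaller frame is an outcome for $(Y,P)$.

Otherwise a free vertex $u$ can make a good step across $t$ by switching an edge $e$ to a locked vertex. Apply the induction hypothesis to $(Y\setminus\{t\},P\cup\{u\})$, with $t$ assigned to $u$. Again $t$ remains an outlet of $(Y,P)$. We are done unless the outcome is (D) and a free vertex $u'$ can remove a token by a good step along an edge $u'u$. In that event, switch $u'u$.

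If the resulting step of $u$ is not bad, then (A) holds by (F1) and (F2). If it is bad, then its direction is opposite to that of $e$, and it leaves a token on the gate it crosses. Now $u$ can cross that gate back, in a good step, by switching $e$. So this gate is an outlet of $(Y,P)$, and (D) holds.

\medskip\noindent\textbf{Case 2. No gate of $Y$ is an outlet.}
Take $v$ and $\eps$ from Lemma~\ref{lem:star}, and let $E$ be the set of edges it provides. Put $k_0=d_H(v)$ and $s=s^\eps(v)$, and let $\Phi_0$ and $\Psi_0$ be the present values of $\Phi$ and $\Psi$. Throughout this case $W$ is the present set of marked vertices, and $r^\eps$ refers to $Y$.

Mark $v$. The ends other than $v$ of the edges currently in $E$ are called \emph{leaves}. We work in rounds, never disturbing $W\cup P$. At the start of each round the following will hold for some $h\ge0$ and $0\le i\le s$.
\begin{itemize}
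\item[(I1)] The configuration is full, its marked set is $W\cup\{v\}$, and $\Phi=\Phi_0-h$. Hence also $\Psi=\Psi_0-h$.
\item[(I2)] We have $d_H(v)=k_0+\eps i=g(v)+\eps h$. The $h$ gates between $g(v)$ and $d_H(v)$ lie in $Y$ and have sign $-\eps$.
\item[(I3)] The set $E$ consists of $s+1-i$ edges of direction $\eps$ at $v$. Each leaf $u$ is outside $W\cup P$ and lies on at most $r^\eps(u)$ edges of $E$.
\end{itemize}
These hold at first with $h=i=0$. By (I2), releasing $v$ would consist of $h$ bad steps.

To begin a round, assign to each leaf the gate of its next step in direction $\eps$. By (I3) these steps are good, and the assigned gates form a nonempty set $Z\subseteq Y$.

Suppose that some gate is assigned to more than $2\alpha$ leaves. Then $2\alpha<d$. Choose $\alpha$ of these leaves and switch one edge of $E$ at each. The value of $|b|$ at that gate drops by $\alpha$, so (B) holds with $v$ as the new mark.

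Otherwise $(Y\setminus Z,\,P\cup\{\text{leaves}\})$ is a frame, and we apply the induction hypothesis to it. This leaves $v$, the leaves and their edges as they are. If the outcome is (C$'$), then there are at most $|Y\setminus Z|+1\le|Y|$ new marks including $v$, so (C$'$) holds for $(Y,P)$. If it is (A) or (B), release $v$. This raises $\Phi$ and $\Psi$ by at most $h$, so the same outcome holds for $(Y,P)$.

It remains to treat outcome (D). Here (I1)--(I3) still hold, and a token lies on an outlet $t$ of the smaller frame. If $t\notin Y$, or if $t$ is an outlet on account of a locked vertex in $W\cup P$, release $v$. This gives (D) for $(Y,P)$. Otherwise $t\in Y$ and one of seven situations arises. In the list below $u$ denotes a leaf, and $u'$ denotes a vertex that is free in the smaller frame. Each step across $t$ is good, and so removes a token.
\begin{enumerate}
\item $t\in Z$. Switch an edge of $E$ at a leaf assigned to $t$, and drop that edge from $E$.
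\item $u'$ can cross $t$ along an edge $u'v$ of direction $\eps$. Switch it, and drop any one edge from $E$.
\item $u'$ can cross $t$ along an edge $u'u$ of direction $-\eps$. Switch it. Also switch an edge $uv$ of $E$, and drop that edge from $E$. The level of $u$ is unchanged.
\item $v$ can cross $t$ in direction $-\eps$. Make this step.
\item $u'$ can cross $t$ along an edge $u'u$ of direction $\eps$. Switch it.
\item $u'$ can cross $t$ along an edge $u'v$ of direction $-\eps$. Switch it, and switch an edge of $E$.
\item $v$ can cross $t$ in direction $\eps$. By (I2) this forces $h=0$. Make this step, and switch an edge of $E$.
\end{enumerate}

In situations 5--7, the removal of the token is followed by a good step of a leaf, and $|d_H(v)-g(v)|$ still equals $h$. By (F1) and (F2) we now have $\Phi\le\Phi_0-h-1$ and $\Psi\le\Psi_0-h$. Releasing $v$ gives (A).

In situations 1--4, the only change to $b$ is the removal of one token, and $|d_H(v)-g(v)|$ becomes $h+1$. In situation 4 the invariants hold with $h+1$ and $i$. In situations 1--3 with $i<s$ they hold with $h+1$ and $i+1$, by the definition of $s$. In these cases we start the next round.

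Finally, suppose that one of situations 1--3 arises with $i=s$. Release $v$. Its first $h$ steps are bad, and they lead to a full configuration with $\Phi=\Phi_0-1$. By the definition of $s$, its last step is not a bad step across a gate of $Y$. If this step is bad, it puts a token on $Y_0\setminus Y$, and (D) holds. If it is not bad, then (A) holds by (F2).

Every round that does not finish the proof increases $h$, and $h\le d$. So there are at most $d+1$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:nest} to the initial configuration and the frame $(Y_0,\emptyset)$. Outcome (C$'$) gives (C). In outcome (D), the outlet holding a token is of type (b) or (c), and every locked vertex is marked. So this token can be removed with no other change to $b$, which gives (A).
\end{proof}

We finish by checking the running time in Theorem~\ref{thm1}, where $N=d$. The recursion in Lemma~\ref{lem:nest} has depth at most $d$, and each call makes at most $d+1$ further calls. Only $O_d(1)$ vertices are ever locked at once, so outlets can be found by inspecting these vertices and their neighbours. For any other vertex, whether it can serve as $v$ in Lemma~\ref{lem:star} depends only on its level, the levels of its neighbours, and the numbers of edges of each direction to each neighbour. We keep the vertices in $O_d(1)$ lists according to these data. The lists can be updated in time $O_d(1)$ after each step or switch. So one application of Lemma~\ref{lem:key} takes time $O_d(1)$. Since $\Phi+\Psi=O_d(n)$, there are $O_d(n)$ applications.

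\section{Large regular multigraphs: Theorem~\ref{thm2}}\label{sec:large}
In this section $G$ is a $d$-regular multigraph with $n$ vertices, and $\mu=\frac n{d+1}$. As in \cite{CTW}, the last step of the proof is to switch vertex-disjoint edges. There the edges are found inside the random subgraph. Here we reserve them first, and then compensate for the bias that reserving them causes.

\subsection{Completing a partial subgraph}
A \emph{partial subgraph} labels some edges of $G$ \emph{in}, labels some \emph{out}, and leaves the rest undecided. A \emph{completion} is a spanning subgraph containing all in-edges and no out-edges. If $v$ lies on $\ell$ in-edges and $y$ out-edges, its \emph{window} is $\{\ell,\dots,d-y\}$. Let $\mathbf u_v\in\mathbb R^{\{0,\dots,d\}}$ be the uniform distribution on this window. The \emph{profile} of the partial subgraph is $\mathbf p=(p_0,\dots,p_d)=\sum_v\mathbf u_v$.

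\begin{lemma}\label{lem:complete}
Every partial subgraph has a completion $H$ such that
\[\Big|\sum_{k<j}\big(m(H,k)-p_k\big)\Big|\le16d^3\quad\text{for every }j.\]
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor}(2) to the multigraph of undecided edges, with one class for each window that occurs. There are at most $(d+1)^2$ classes, so $N\le d(d+1)^2$. For $0\le i\le d_C+1$, the number of vertices of $C$ below level $i$ differs from $\frac{i|C|}{d_C+1}$ by at most
\[|b(C,i)|+\Big|c_C-\frac{i\rho_C}{d_C+1}\Big|\le2\lceil d/2\rceil\le d+1 .\]
Add the in-edges to the subgraph obtained, and sum over the classes. Each marked vertex contributes an error of at most one. The total error is at most $(d+1)^3+d(d+1)^2\le16d^3$.
\end{proof}

\subsection{Reserving edges}
A \emph{toggle} in a partial subgraph is an edge $uv$ such that all edges at $u$ and $v$ are decided. It is \emph{on} if it is labelled in, and \emph{off} otherwise. It has \emph{type} $(j,j')$ if $u$ and $v$ lie on $j-1$ and $j'-1$ other in-edges, respectively.

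\begin{lemma}\label{lem:reserve}
Let $R\ge1$ be an integer and suppose that $n\ge500Rd^6$. Then $G$ has a partial subgraph with $\big|\sum_{k<j}(p_k-\mu)\big|\le6d$ for $0\le j\le d+1$ that contains the following vertex-disjoint toggles:
\begin{itemize}
\item for each $1\le j\le d$, at least $R$ toggles of type $(j,j)$ that are on and at least $R$ that are off;
\item if no component of $G$ is $K_2^d$, also one toggle of type $(j,j+1)$ for each $1\le j<d$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with all edges undecided and perform a sequence of operations. A vertex is \emph{touched} once it lies on a decided edge. Each operation picks a vertex $u$ at distance more than two from all touched vertices, and labels edges at $u$ and possibly at one neighbour $v$ of $u$. So it changes only the windows of untouched vertices. We check at the end that a suitable $u$ always exists.

\medskip\noindent\emph{Creating the toggles.}
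Take such a vertex $u$ and an edge $uv$, of multiplicity $w'$ say. To make it a toggle of type $(j,j')$, label $a=\min\{j-1,w'-1\}$ of its parallel copies in. Among the $d-w'$ remaining edges at each end, label $j-1-a$ in at $u$ and $j'-1-a$ in at $v$. Label all other edges at $u$ and $v$ out, except that the toggle itself may be set on or off. This is always possible for $j'=j\le d$. It is possible for $j'=j+1\le d$ provided that $w'<d$.

Create the toggles in the statement, with exactly $R$ on and $R$ off for each type $(j,j)$. Create also $R$ more of type $(1,1)$ that are off, and $R$ more of type $(d,d)$ that are on. The ends of the toggles of the types $(j,j)$ then contribute exactly $4R$ to every $p_k$. In all there are at most $5dR$ toggles.

For $0\le x\le d$, let $\mathbf I_x$ and $\mathbf J_x$ be the indicator vectors of the $x$ smallest and the $x$ largest elements of $\{0,\dots,d\}$. A vertex $z$ on $\ell$ in-edges and $y$ out-edges has
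\begin{equation}\label{eq:window}
\mathbf u_z=\frac{\mathbf 1-\mathbf I_\ell-\mathbf J_y}{d+1-\ell-y}.
\end{equation}
Using this for the neighbours of the toggles, we can write
\begin{equation}\label{eq:debts}
\mathbf p=\gamma\mathbf 1+\mathbf t-\sum_{x=1}^d(\lambda_x\mathbf I_x+\lambda'_x\mathbf J_x),\qquad\lambda_x,\lambda'_x\ge0 .
\end{equation}
Here $\gamma$ is a real number, and $\mathbf t$ is the contribution of the ends of the toggles of the types $(j,j+1)$, so $\|\mathbf t\|_1\le2d$. We call $\lambda_x$ and $\lambda'_x$ the \emph{debts of size $x$}, and define the \emph{mass}
\[M=\sum_{x=1}^dx(d+1-x)(\lambda_x+\lambda'_x).\]
By \eqref{eq:window}, the vertex $z$ adds at most $(d+1)(\ell+y)$ to the mass. If $\ell=0$ or $y=0$, it adds exactly $\ell+y$, to a debt of size $\ell+y$. Each toggle therefore adds at most $2d(d+1)\le4d^2$, and the mass is now $M_0\le20Rd^3$.

\medskip\noindent\emph{Paying the debts.}
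Let $w(u)$ be the largest multiplicity of an edge at $u$, and let $w$ be a median of these numbers. Thus at least $n/2$ vertices have $w(u)\ge w$, and at least $n/2$ have $w(u)\le w$. As long as some $\lambda_x$ is at least $2/x$, we perform one of two operations.
\begin{itemize}
\item If $x>w$, perform a \emph{single operation}. Take $u$ with $w(u)\le w$, leave $x-1$ of its edges undecided, and label the other $d+1-x$ out. Now $\mathbf u_u=\mathbf I_x/x$. So $\lambda_x$ drops by $1/x$, which removes mass $d+1-x$. The neighbours of $u$ add mass $d+1-x$ in total, all of it to debts of size at most $w$.
\item If $x\le w$, perform a \emph{pair operation}. Take an edge $uv$ of multiplicity $w(u)\ge w$. Leave $x-1$ edges between $u$ and $v$ undecided, and label all other edges at $u$ and $v$ out. Now $\mathbf u_u=\mathbf u_v=\mathbf I_x/x$. So $\lambda_x$ drops by $2/x$, which removes mass $2(d+1-x)$. The other neighbours of $u$ and $v$ add mass $2(d-w(u))\le2(d-x)$ in total.
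\end{itemize}
If some $\lambda'_x$ is at least $2/x$, we do the same with ``in'' in place of ``out''. These operations preserve the form \eqref{eq:debts}, with the same $\mathbf t$ and with nonnegative debts.

A single operation preserves $M$, and a pair operation lowers it by at least $2$. So there are at most $M_0/2$ pair operations. Debts of size greater than $w$ receive new mass only from pair operations, at most $2d$ each time. Hence the single operations remove mass at most $(d+1)M_0$ in total, and each removes at least $1$. In particular the procedure ends.

Creating a toggle or performing a pair operation touches at most $2d$ vertices. A single operation touches at most $d+2-x$ vertices, which is at most twice the mass it removes. So the number of touched vertices never exceeds
\[10Rd^2+dM_0+2(d+1)M_0\le110Rd^4 .\]
At most $(d^2+1)\cdot110Rd^4\le220Rd^6<n/2$ vertices are within distance two of these. Thus every operation finds a vertex $u$ of the kind it requires.

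At the end $\lambda_x,\lambda'_x<2/x$ for all $x$. By \eqref{eq:debts}, $\mathbf p=\gamma\mathbf 1+\mathbf z$ with $\|\mathbf z\|_1\le6d$. Since $\sum_kp_k=n$,
\[\Big|\sum_{k<j}(p_k-\mu)\Big|=\Big|\sum_{k<j}z_k-\frac j{d+1}\sum_{k=0}^dz_k\Big|\le\|\mathbf z\|_1\le6d .\qedhere\]
\end{proof}

\subsection{Correcting the counts}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Lemma~\ref{lem:reserve} with $R=13d^3$, and let $H$ be a completion given by Lemma~\ref{lem:complete}. Put $B_j=\sum_{k<j}(m(H,k)-\mu)$. Then $B_0=B_{d+1}=0$ and $|B_j|\le22d^3$ for all $j$.

Switching a toggle of type $(j,j)$ changes $B_j$ by $2$ or $-2$, and both signs are available $R$ times. Switching a toggle of type $(j,j+1)$ changes each of $B_j$ and $B_{j+1}$ by one. No other $B_i$ is affected in either case. The toggles are vertex-disjoint, so their effects add up.

For (i), use the toggles of type $(j,j)$ to bring each $B_j$ into the interval $(-1,1]$. Then $|m(H,k)-\mu|=|B_{k+1}-B_k|<2$ for all $k$.

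For (ii), put $\delta_j=\sum_{k<j}(m(H,k)-q_k)$ for $1\le j\le d$. These are integers with $|\delta_j|\le23d^3$. For every spanning subgraph $H$, their sum
\[\sum_{j=1}^d\delta_j=\sum_kkq_k-\sum_kk\,m(H,k)\]
is even. For $j=1,\dots,d-1$ in turn, switch the toggle of type $(j,j+1)$ if $\delta_j$ is odd. Afterwards $\delta_1,\dots,\delta_{d-1}$ are even, and hence so is $\delta_d$. Also $|\delta_j|\le23d^3+2\le2R$. The toggles of type $(j,j)$ can now bring every $\delta_j$ to zero, which gives $m(H,k)=q_k$ for all $k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Ma and Xie \cite[Conjecture~5.1]{MX} proposed a sharper form of Conjecture~\ref{conj} for multigraphs. It asks for an absolute constant $c$ such that, for $n,d\ge2$, every $d$-regular multigraph on $n$ vertices with no copy of $K_2^d$ has a spanning subgraph whose deviations are all at most $1+c/n$. They showed that this would imply the Faudree--Lehel conjecture on irregularity strength, of which Deng \cite{Deng} has recently given a proof.

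For $n\ge10^4d^9$ their conjecture holds with $c=0$. To see this, take $q_0\ge\dots\ge q_d$ in $\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with sum $n$, where $\mu=\frac n{d+1}$. If $\sum_kkq_k$ is odd, move one unit from $q_k$ to $q_{k+1}$ at the place where the sequence drops, or at $k=0$ if it is constant. Then apply Theorem~\ref{thm2}(ii). In general, however, the conjecture is false.

\begin{proposition}\label{prop:counter}
Let $r\ge3$ be odd and let $d\ge2$. There is a connected $d$-regular multigraph on $n=2r$ vertices in which every spanning subgraph $H$ has $m(H,k)-\frac n{d+1}\ge2-\frac n{d+1}$ for some $k$.
\end{proposition}

\begin{proof}
Take a cycle $x_1y_1x_2y_2\cdots x_ry_r$, with indices modulo $r$, and give each edge $x_iy_i$ multiplicity $d-1$. As $r$ is odd, for some $i$ the edges $y_{i-1}x_i$ and $y_ix_{i+1}$ are both in $H$ or both outside $H$. Then $d_H(x_i)=d_H(y_i)$.
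\end{proof}

For $n>2c$ and $d\ge2n$, this deviation exceeds $\frac32>1+\frac cn$. So the constant $2$ is needed even for connected multigraphs. We expect that it always suffices.

\begin{conjecture}\label{conj:multi}
For all $n$ and $d$, every $d$-regular multigraph with $n$ vertices has a spanning subgraph $H$ with $\left|m(H,k)-\frac n{d+1}\right|<2$ for every $0\le k\le d$.
\end{conjecture}

Our results fall short of this when $n<10^4d^9$. The proof of Theorem~\ref{thm1}(ii) gives a configuration in which every level count is within $2$ of $\lceil\frac n{d+1}\rceil$ and only $O(d\log d)$ vertices are marked. What it does not control is where those vertices lie, and many of them could share a level or a degree. If both their levels and their degrees could be spread evenly, the bound in Theorem~\ref{thm1}(i) would drop to $O(\log d)$.

\end{document}
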